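# Quantitative rigidity of holomorphic spheres: optimal dependence on the degree, and estimates without the logarithm

Claude

*Autonomous unpublished manuscript*

**Abstract.** Rupflin proved that a map $S^2\to S^2$ of degree $k$ and energy defect $\delta$ has squared $\dot H^1$-distance at most $C(k,\alpha)\,\delta(1+|\log\delta|)$ from a collection of rational maps that are separated to order $\delta^\alpha$. We show that the best constant is comparable to $\alpha k^2$. We remove the logarithm by allowing $O(k)$ constant Möbius corrections in the target. We also prove a degree-independent estimate of Moser–Trudinger type for the distance to a single rational map. All upper bounds hold for maps into any complex Grassmannian, with constants independent of its dimension.

## 1. Introduction

### 1.1 Previous results

A map $v\in H^1(S^2,S^2)$ of degree $k\ge1$ has energy $E(v)=\frac12\int|\nabla v|^2\ge4\pi k$, with equality exactly for rational maps. Its *defect* is $\delta=\delta_v=E(v)-4\pi k$. Put
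$$\ell(\delta)=\delta(1+|\log\delta|).$$

For $k=1$, Bernand-Mantel, Muratov and Simon [BMS] proved that $\int|\nabla(v-\omega)|^2\le C\delta$ for some Möbius map $\omega$. Other proofs are due to Topping [T] and Hirsch–Zemas [HZ]. Deng, Sun and Wei [DSW] showed that in higher degree this estimate holds locally but not uniformly.

The best result I know for general degree is due to Rupflin.

**Theorem ([R, Theorem 1.1]).** *For all $k$ and $\alpha$ there is $C(k,\alpha)$ with the following property. For every $v$ of degree $k$ there are rational maps $\omega_i$ of positive degrees summing to $k$, and a partition of $S^2$ into perforated discs $\Omega_i$, such that*
$$\int_{\Omega_i}|\nabla(v-\omega_i)|^2\le C(k,\alpha)\ell(\delta),\qquad \int_{S^2\setminus\Omega_i}|\nabla\omega_i|^2\le C(k,\alpha)\delta^{2\alpha},$$
*and $\omega_i$ oscillates by at most $C(k,\alpha)\delta^\alpha$ on each component of $S^2\setminus\Omega_i$.*

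She also showed that the rate $\ell(\delta)$ is sharp for such collections when $k\ge2$. Her proof uses weighted harmonic map flows and scale ratios of order $\delta^{(4k)^k\alpha}$, and it does not estimate $C(k,\alpha)$. The extensions to higher-dimensional spheres [GLZ] and to domains of positive genus [RW] concern degree one.

### 1.2 New results

Let $\mathbb G$ be a complex Grassmannian, realised as the set of Hermitian projections in $\mathbb C^{N\times N}$ of a fixed rank between $1$ and $N-1$. We use the norm $|M|=(2\operatorname{tr}M^*M)^{1/2}$ and write $|M|_{\rm op}$ for the operator norm. Rank one gives $\mathbb{CP}^{N-1}$, and $N=2$ gives the unit sphere $S^2\subset\mathbb R^3$.

For $g\in GL_N(\mathbb C)$, let $g\cdot P$ be the projection onto $g(\operatorname{im}P)$. For $N=2$ this is the action by Möbius transformations. The degree of $v:S^2\to\mathbb G$ is $-c_1(\operatorname{im}v)$, and again $\delta_v=E(v)-4\pi\deg v\ge0$.

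Throughout, $c$ and $C$ are positive **absolute** constants. In Theorems 1–3, $v\in H^1(S^2,\mathbb G)$ has degree $k\ge1$ and defect $\delta>0$. (If $\delta=0$, then $v$ is holomorphic.)

**Theorem 1.** *Let $\alpha\ge1$. There are holomorphic maps $\omega_1,\dots,\omega_n:S^2\to\mathbb G$ of degrees $k_i\ge1$ with $\sum k_i=k$, and a partition of $S^2$ into sets $\Omega_i$, each a round disc or $S^2$ with finitely many disjoint round discs removed, such that*
$$\sum_i\int_{\Omega_i}|\nabla(v-\omega_i)|^2\le C\alpha k^2\,\ell(\delta)\tag{1.1}$$
*and, for every $i$ and every component $U$ of $S^2\setminus\Omega_i$,*
$$\int_{S^2\setminus\Omega_i}|\nabla\omega_i|^2\le\delta^{2\alpha},\qquad\operatorname*{osc}_U\omega_i\le\delta^\alpha.\tag{1.2}$$

**Theorem 2 (linear rate).** *Suppose $\alpha^2k^3\delta(1+|\log\delta|)^2\le c$. Then $\omega_i$ and $\Omega_i$ in Theorem 1 can be chosen with the following additional property. Each $\Omega_i$ splits into at most $Ck_i$ Borel sets $\Omega_{ij}$, and there are constant matrices $M_{ij}$ with $|M_{ij}-I|\le\frac14$, such that*
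$$\sum_{i,j}\int_{\Omega_{ij}}|\nabla(v-M_{ij}\cdot\omega_i)|^2\le C\delta .$$

This is consistent with Rupflin's sharpness result, because each $\omega_i$ is now used on several pieces, with different corrections.

**Theorem 3 (a single map).** *There is a holomorphic map $\omega:S^2\to\mathbb G$ of degree $k$ with*
$$\int_{S^2}\exp\big(c\,|v-\omega|_{\rm op}^2/\delta\big)\,d\sigma\le2,$$
*where $\sigma$ is the round probability measure.*

**Theorem 4 (optimality).** *Let $k\ge2$ and $\alpha\ge1$. There are maps $v_\nu:S^2\to S^2$ of degree $k$, with defects $0<\delta_\nu\to0$, having the following property. For each $\nu$, take rational maps $\omega_i^\nu$ of positive degrees summing to $k$ and a measurable partition $(\Omega_i^\nu)$, and suppose that*
$$\max_i\int_{S^2\setminus\Omega_i^\nu}|\nabla\omega_i^\nu|^2=O(\delta_\nu^{2\alpha}).$$
*Then, for all large $\nu$,*
$$\max_i\int_{\Omega_i^\nu}|\nabla(v_\nu-\omega_i^\nu)|^2\ge c\,\alpha k^2\,\ell(\delta_\nu).$$

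Thus for $k\ge2$ and $\alpha\ge1$, the best constant in Rupflin's theorem lies between $c\alpha k^2$ and $C\alpha k^2$.

We use no flow. Instead we solve a linear $\bar\partial$-equation for a matrix function $G$ such that $G\cdot v$ is holomorphic. Such gauge changes are classical; compare the Carleman similarity principle [MS] and Hélein's holomorphic frames [Hé]. Here we use a global bound $\|G-I\|_{L^p}\le C\sqrt{p\delta}$, valid up to $p\approx1/\delta$.

The passage from weighted $L^2$ bounds to $\dot H^1$ bounds extends an argument of [T] and [R]. The idea of cutting out concentrated regions and then correcting the map comes from [R], as does the mean-value obstruction in Section 7.

## 2. Preliminaries

We identify $S^2$ with $\mathbb C\cup\{\infty\}$. We write $D(a,r)$ for open Euclidean discs and $E(u;U)$ for the energy on $U$. Unless a measure is indicated, gradients and integrals are Euclidean. Smooth maps are dense in $H^1(S^2,\mathbb G)$ [SU], and the degree is continuous in $H^1$. Note that $|P-Q|_{\rm op}\le1$ on $\mathbb G$.

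For a Lipschitz map $u$ into $\mathbb G$ put
$$A_u=(\bar\partial u)u=(I-u)(\bar\partial u)u .$$
Then $\operatorname{tr}A_u=0$, and $u$ is holomorphic if and only if $A_u=0$. If $\kappa$ is the Kähler form of $\mathbb G$, then
$$\tfrac12|\nabla u|^2dx\,dy=u^*\kappa+4|A_u|^2dx\,dy,\qquad\int_{S^2} u^*\kappa=4\pi\deg u,\qquad\delta_u=4\int|A_u|^2.\tag{2.1}$$

If $Q=g\cdot P$, then $|Q-P|^2=2|(I-Q)P|^2$ and $(I-Q)P=(I-Q)(I-g)P$. Hence
$$|g\cdot P-P|\le\sqrt2\,|g-I|\qquad\text{for all }g\in GL_N.\tag{2.2}$$

Now let $g$ be a Lipschitz function with values in $GL_N$. It identifies the bundles $\operatorname{im}u$ and $\operatorname{im}(g\cdot u)$, so $\deg(g\cdot u)=\deg u$. A section $s$ of $\operatorname{im}u$ satisfies $(I-u)\bar\partial s=A_us$. Applying this to $s$ and to $gs$ gives
$$A_{g\cdot u}=(I-g\cdot u)\,(\bar\partial g+gA_u)\,g^{-1}\,(g\cdot u).\tag{2.3}$$

We have the formula $g\cdot P=gP\,(I+P(g^*g-I)P)^{-1}Pg^*$. Since $|MM'|\le|M|_{\rm op}|M'|$, and likewise on the right, its first and second derivatives in $(g,P)$ are bounded by absolute constants when $|g-I|\le\frac14$. So if $|g-I|,|g'-I|\le\frac14$, then
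$$|\nabla(g\cdot u-g'\cdot u)|\le C\big(|\nabla g|+|\nabla g'|+|g-g'||\nabla u|\big).\tag{2.4}$$
In particular $|\nabla(g\cdot u)|\le C(|\nabla g|+|\nabla u|)$.

The holomorphic graph chart at $P_0$ is $P\mapsto(I-P_0)PP_0(I+P_0(P-P_0)P_0)^{-1}$, with inverse $M\mapsto(I+M)\cdot P_0$. For the same reason, it is bi-Lipschitz on a ball of absolute radius, with absolute constants. "Chart" always refers to these charts.

**Lemma 2.1.** *There is an absolute $\varepsilon_0>0$ such that the following hold for holomorphic maps $f$ into $\mathbb G$.*

*(a) Let $D=D(z,r)$. If $E(f;D)\le\varepsilon_0$, then $r|\nabla f(z)|\le CE(f;D)^{1/2}$. If $\operatorname{osc}_Df\le\varepsilon_0$, then $r|\nabla f(z)|\le C\operatorname{osc}_Df$.*

*(b) If $|z||\nabla f|\le\varepsilon_0$ on $\{r<|z|<R\}$, where $R\le\infty$, then $|\nabla f|\le C(R^{-1}+r|z|^{-2})$ there.*

*Proof.* (a) The curvature of $\mathbb G$ is bounded by an absolute constant. Bochner's formula therefore gives $\Delta e\ge-be^2$ for $e=|\nabla f|^2$, with $b$ absolute. Heinz's mean value inequality [MS, §4.3] says that $\int_De<\pi/(8b)$ then implies $e(z)\le8(\pi r^2)^{-1}\int_De$. The second claim is Cauchy's estimate in a chart.

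(b) We may assume $R<\infty$. Let $m(t)=\max_{|z|=e^t}|z||\nabla f|$. Fix a large absolute $T$, and then take $\varepsilon_0T$ small. If $t$ is at distance more than $T$ from $\log r$ and $\log R$, Cauchy's formula in a chart on $\{|\log|z|-t|\le T\}$ gives
$$m(t)\le CTe^{-T}\sup_{|t'-t|\le T}m(t')\le\tfrac12\sup_{|t'-t|\le T}m(t').$$
By iteration, $m$ decays exponentially away from the ends. So $f$ has oscillation at most $CT\varepsilon_0$ on the whole annulus, and its image lies in one chart. Cauchy's formula now gives the claim for $2r\le|z|\le R/2$. Elsewhere it follows from the hypothesis. ∎

**Lemma 2.2.** *Let $v$ be smooth and let $(\Omega_i)$ be a finite measurable partition of $S^2$. Let $u_i:S^2\to\mathbb G$ be Lipschitz, with $\sum\deg u_i=\deg v$ and $A_{u_i}=0$ a.e. outside $\Omega_i$. Then*
$$\sum_i\int_{\Omega_i}|\nabla(v-u_i)|^2\le C\delta_v+C\sum_i\Big(\delta_{u_i}+\int_{S^2}|\nabla u_i|^2|v-u_i|_{\rm op}^2+\|\nabla v\|_{L^2}\|\nabla u_i\|_{L^2(S^2\setminus\Omega_i)}\Big).$$

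*Proof.* Let $u=u_i$ and $w=v-u$. From $\bar\partial u=2A_u+[u,\bar\partial u]$ we get
$$\langle\nabla u,\nabla w\rangle=8\operatorname{Re}\operatorname{tr}(\bar\partial u\,\partial w)=16\operatorname{Re}\operatorname{tr}(A_u\partial w)+2\mathrm i\operatorname{tr}\big([u,u_y]w_x-[u,u_x]w_y\big).$$
By Stokes' theorem, the last term integrates to $-4\mathrm i\int\operatorname{tr}([u_x,u_y]w)$.

The matrix $[u_x,u_y]$ is block diagonal with respect to $\operatorname{im}u\oplus\ker u$. Since $v^2=v$, the diagonal blocks of $w$ are $-uw^2u$ and $(I-u)w^2(I-u)$. Hence
$$\Big|\int_{S^2}\langle\nabla u_i,\nabla(v-u_i)\rangle\Big|\le C\delta_{u_i}^{1/2}\|\nabla(v-u_i)\|_{L^2(\Omega_i)}+C\int_{S^2}|\nabla u_i|^2|v-u_i|^2_{\rm op}.$$
Insert this into the identity
$$\begin{aligned}\tfrac12\sum_i\int_{\Omega_i}|\nabla(v-u_i)|^2={}&E(v)-\sum_iE(u_i)-\sum_i\int_{S^2}\langle\nabla u_i,\nabla(v-u_i)\rangle\\&+\sum_i\int_{S^2\setminus\Omega_i}\big(\langle\nabla u_i,\nabla v\rangle-\tfrac12|\nabla u_i|^2\big).\end{aligned}$$
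Since $E(v)-\sum E(u_i)\le\delta_v$, Young's inequality finishes the proof. ∎

## 3. The complex gauge

In this section $\|\cdot\|_p$ is the norm of $L^p(\sigma)$, where $d\sigma=\pi^{-1}(1+|z|^2)^{-2}dx\,dy$.

**Proposition 3.1.** *There is an absolute $c_1>0$ with the following property. If $v$ is smooth and $0<\delta=\delta_v\le c_1/4$, there is a smooth map $G=I+X+Y:S^2\to GL_N$ with*
$$\bar\partial G=-GA_v,\qquad\bar\partial X=-A_v,$$
*such that for all $p\in[4,c_1/\delta]$,*
$$\|G-I\|_p+\|X\|_p\le C\sqrt{p\delta},\qquad\|Y\|_p\le Cp\delta.$$
*In particular, by (2.3), $G\cdot v$ is holomorphic and has the same degree as $v$.*

*Proof.* For a matrix-valued form $\beta\,d\bar z$ on $S^2$, the solution of $\bar\partial(T\beta)=\beta$ with $\sigma$-mean zero is
$$T\beta(z)=\frac1\pi\int_{\mathbb C}\frac{1+z\bar w}{(z-w)(1+|w|^2)}\,\beta(w)\,d^2w .$$
Put $|\beta|_*=(1+|w|^2)|\beta|$, and let $d$ be chordal distance. Then $|T\beta|\le2J(|\beta|_*)$, where $J\phi(z)=\int\phi(w)\,d(z,w)^{-1}d\sigma(w)$.

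Let $p\ge4$ and $\frac1q=\frac12+\frac1p$. Following Hedberg [He], split the integral at distance $r$. Since $q'-2=4/(p-2)$, we have $\int_{d>r}d^{-q'}d\sigma\le p\,r^{2-q'}$. With $\mathcal M$ the maximal operator, this gives, for $\phi\geq 0$,
$$J\phi\le Cr\,\mathcal M\phi+\sqrt p\,r^{-2/p}\|\phi\|_q .$$
The choice $r=(\|\phi\|_q/\mathcal M\phi)^{q/2}$ yields $J\phi\le C\sqrt p\,(\mathcal M\phi)^{q/p}\|\phi\|_q^{q/2}$. The operator $\mathcal M$ is uniformly bounded on $L^q$ for $q\in[\frac43,2]$. Therefore
$$\|T\beta\|_p\le C\sqrt p\,\big\||\beta|_*\big\|_q .$$

Set $G_0=I$ and $G_{j+1}=-T(G_jA_v)$. By (2.1), $\||A_v|_*\|_2\le\sqrt\delta$. Hölder's inequality then gives $\|G_j\|_p\le(C\sqrt{p\delta})^j$ for $j\ge1$. For small $c_1$, the functions $X=G_1$, $Y=\sum_{j\ge2}G_j$ and $G=I+X+Y$ satisfy the stated equations and bounds. They do not depend on $p$, and they are smooth by elliptic regularity.

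Since $\operatorname{tr}A_v=0$, the function $\det G$ is holomorphic on $S^2$, hence constant. It is nonzero because $|G-I|<1$ somewhere. ∎

**Proof of Theorem 3.** First let $v$ be smooth. If $\delta\le c_1/4$, take $\omega=G\cdot v$. Otherwise take any holomorphic map of degree $k$. In both cases
$$\big\||v-\omega|_{\rm op}\big\|_p\le C\sqrt{p\delta}\qquad\text{for all }p\ge2 .$$
Indeed, for $4\le p\le c_1/\delta$ this follows from (2.2) and Proposition 3.1. For $p>c_1/\delta$ it follows from $|v-\omega|_{\rm op}\le1$, and for $p<4$ it follows from the case $p=4$. Expanding the exponential proves the theorem for smooth $v$.

In general, take smooth $v_j\to v$ in $H^1$, with corresponding maps $\omega_j$. For large $j$ we have $\deg v_j=k$ and $0<\delta_{v_j}\le2\delta$. By Cauchy–Schwarz,
$$\int e^{c|v-\omega_j|_{\rm op}^2/(8\delta)}d\sigma\le\sqrt2\,\Big(\int e^{c|v-v_j|_{\rm op}^2/(2\delta)}d\sigma\Big)^{1/2}.$$
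The last integral tends to $1$ by bounded convergence. So $\omega=\omega_j$ works for large $j$, with $c/8$ in place of $c$. ∎

The next lemma shows that the gauge change cannot create bubbles where $G$ is close to $I$ on average.

**Lemma 3.2.** *(a) Let $u:\overline D\to\mathbb G$ be smooth on a closed disc, and suppose $u|_{\partial D}$ has length $L\le c$. Then $\int_Du^*\kappa$ is within $CL^2$ of $4\pi\mathbb Z$.*

*(b) Let $v$ and $G:S^2\to GL_N$ be smooth, with $\bar\partial G=-GA_v$. Suppose that $\delta_v\le\eta\le c$ and*
$$E\big(v;D(a,2r)\setminus D(a,r)\big)\le\eta,\qquad\frac1{|D(a,4r)|}\int_{D(a,4r)}|G-I|^4\le\eta^2 .$$
*Then there are $t\in(r,2r)$ and $d\in\mathbb Z$ such that $E(v;D(a,t))$ and $E(G\cdot v;D(a,t))$ are both within $C\eta$ of $4\pi d$.*

*Proof.* (a) Fill the boundary loop by a cone in a chart. The cone has area at most $CL^2$, and (2.1) applies to the resulting sphere.

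(b) Scale so that $a=0$ and $r=1$, and write $D_t=D(0,t)$. The interior Calderón–Zygmund estimate and Hölder's inequality give
$$\|\nabla G\|_{L^{4/3}(D_2)}\le C\|GA_v\|_{L^{4/3}(D_4)}+C\|G-I\|_{L^{4/3}(D_4)}\le C\sqrt\eta .$$
The constant does not depend on $N$, because $L^q$ bounds for linear operators extend to Hilbert-space-valued functions (Marcinkiewicz–Zygmund).

Choose $t\in(1,2)$ with $\int_{\partial D_t}(|\nabla v|+|\nabla G|+|G-I|)\le C\sqrt\eta$. Then also $\sup_{\partial D_t}|G-I|\le C\sqrt\eta$.

On the sphere $\partial(D_t\times[0,1])$ define $\hat v(z,s)=v(z)$ and $\hat g(z,s)=I+s(G(z)-I)$. The matrix $\hat g$ is invertible there. The map $\hat v$ extends over the solid cylinder, so $\deg(\hat g\cdot\hat v)=\deg\hat v=0$. By (2.4), the restriction of $\hat g\cdot\hat v$ to $\partial D_t\times[0,1]$ has area at most $C\eta$. Hence
$$\Big|\int_{D_t}(G\cdot v)^*\kappa-\int_{D_t}v^*\kappa\Big|\le C\eta .$$
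Now apply (a) to $v$, and use (2.1). ∎

## 4. Marked points and clusters

For a finite set $Z\subset\mathbb C$ with at least two points, let $s(z)$ be the distance from $z$ to the second nearest point of $Z$. This function is positive and $1$-Lipschitz.

**Lemma 4.1.** *Let $u:S^2\to\mathbb G$ be smooth and let $0<\varepsilon<E(u)$. There is a set $Z$ with $2\le\#Z\le2E(u)/\varepsilon$ such that $E(u;D(z,s(z)/5))<\varepsilon$ for all $z\in\mathbb C$.*

*Proof.* Consider the discs of energy exactly $\varepsilon$. Their radii are bounded below. Select such discs one after another, each disjoint from its predecessors and of radius less than twice the infimum of the radii still available. The process stops after at most $E(u)/\varepsilon$ steps. Let $Z$ consist of two points from each selected disc.

Suppose $D(z,r)$ has energy at least $\varepsilon$, and shrink it concentrically until its energy equals $\varepsilon$. The first selected disc that meets the shrunken disc has radius less than $2r$, so it lies in $D(z,5r)$. Thus $s(z)<5r$. ∎

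For nonempty $S\subset Z$ put
$$r_S=\operatorname{diam}S,\qquad R_S=\operatorname{dist}(S,Z\setminus S),\qquad R_Z=\infty,$$
and fix a point $a_S\in S$. For $\Lambda\ge100$, call $S$ a *$\Lambda$-cluster* if $\#S\ge2$ and $R_S\ge\Lambda r_S$.

Two clusters are nested or disjoint, since otherwise each would have diameter at least $\Lambda$ times that of the other. So there are fewer than $\#Z$ clusters, and they form a tree with root $Z$. The *children* of $S$ are the maximal clusters strictly contained in $S$. For every cluster $S$,
$$\tfrac34|z-a_S|\le s(z)\le\tfrac54|z-a_S|\qquad\text{if }4r_S\le|z-a_S|\le R_S/4.\tag{4.1}$$

## 5. Proof of Theorem 1

We fix a small absolute $\varepsilon>0$, and then a much smaller absolute $c_2>0$. Constants that multiply $\varepsilon$ or $\sqrt\varepsilon$ below do not depend on $\varepsilon$.

If $\alpha k\ell(\delta)\ge c_2$, take $n=1$, $\Omega_1=S^2$ and any holomorphic $\omega_1$ of degree $k$. The left side of (1.1) is then at most $C(k+\delta)\le C\alpha k^2\ell(\delta)$, and (1.2) is vacuous.

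So assume $\alpha k\ell(\delta)<c_2$. We will prove (1.2) with an extra factor $\frac12$ on the right-hand sides. By approximation in $H^1$, we may therefore assume that $v$ is smooth.

Take $Z$ from Lemma 4.1 applied to $v$. Then $n_0:=\#Z\le Ck\le1/\delta$. Set
$$\lambda=\delta^{-\alpha-5},\qquad\Lambda=\lambda^4,\qquad\tau=\delta^{\alpha+4}\ge n_0/\lambda,\qquad p=20n_0\log\Lambda\le C\alpha k|\log\delta| .$$
Thus $p\delta\le Cc_2$ is as small as we wish. In this section "cluster" means $\Lambda$-cluster, and $S'$ ranges over the children of $S$.

### Step 1. The pieces and their smallest scale

We have $R_{S'}\le r_S$. The discs $D(a_{S'},R_{S'}/2)$ are pairwise disjoint and lie in $D(a_S,2r_S)$. Put $D_Z=S^2$, and $D_S=D(a_S,\lambda^2r_S)$ for $S\ne Z$. The sets $\Omega_S=D_S\setminus\bigcup_{S'}D_{S'}$ partition $S^2$. Define
$$K_S=D(a_S,\lambda r_S)\setminus\bigcup_{S'}D(a_{S'},R_{S'}/\lambda),\qquad W_S=D(a_S,\lambda^2r_S)\setminus\bigcup_{S'}D(a_{S'},R_{S'}/\lambda^2).$$
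Then $K_S\subset W_S\subset\Omega_S$. We claim that
$$\rho_S:=\Lambda^{-2n_0-1}r_S\le s(z)\le2\lambda^2r_S\qquad\text{on }W_S.\tag{5.1}$$

Let $Q$ be a child of $S$, or a one-point subset of $S$ contained in no child. Enlarge $Q$ by repeatedly adding the nearest remaining point of $Z$. Since $R_S>r_S$, we add only points of $S$ until we reach $S$.

After the first step, the diameter is at most $2R_Q$. No set strictly between $Q$ and $S$ is a cluster, so each later step multiplies the diameter by at most $1+\Lambda$. Hence $R_Q\ge\Lambda^{-2n_0}r_S$.

For $z\in W_S$, the two nearest points of $Z$ belong to $S$, and the upper bound in (5.1) follows. If both lie in one child $Q$, then $s(z)\ge R_Q/\lambda^2-r_Q\ge R_Q/(2\lambda^2)$. Otherwise exactly one of them lies in some set $Q$ as above, and $2s(z)\ge R_Q$. This proves (5.1).

### Step 2. A holomorphic map for each piece

Apply Proposition 3.1 in the coordinate $(z-a_S)/r_S$, whose round measure we call $\sigma_S$. We obtain $G_S=I+X_S+Y_S$ and a holomorphic map $f_S=G_S\cdot v$. By Hölder's inequality, every probability measure $\mu\le e^p\sigma_S$ satisfies
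$$\int\big(|G_S-I|^4+|X_S|^4+|Y_S|^2\big)\,d\mu\le C(p\delta)^2.\tag{5.2}$$
Since $e^p=\Lambda^{20n_0}$, this applies to normalised area on any disc in $D(a_S,\Lambda r_S)$ of radius at least $\rho_S/10$.

For $z\in W_S$, apply Lemma 3.2(b) with centre $z$, radius $r=s(z)/10$ and $\eta=\varepsilon$. Since $E(v;D(z,2r))<\varepsilon$, the integer $d$ is zero, so $E(f_S;D(z,r))\le C\varepsilon$. Lemma 2.1(a) gives
$$|\nabla f_S|\le C\sqrt\varepsilon/s\qquad\text{on }W_S.\tag{5.3}$$

The set $K_S$ has at most $n_0$ boundary circles. For such a circle $\partial D(a,t)$, call $\{t/2\le|z-a|\le2t\}$ its *collar*, and call the component of $S^2\setminus K_S$ that it bounds its *cap*. The collars are disjoint and lie in $W_S$.

By (4.1) and (5.3), Lemma 2.1(b) applies on $\{4r_S<|z-a_S|<\lambda^2r_S\}$ and on each $\{R_{S'}/\lambda^2<|z-a_{S'}|<R_{S'}/4\}$. It yields
$$|\nabla f_S|\le\frac C{\lambda t}\qquad\text{on the collar of }\partial D(a,t).\tag{5.4}$$

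### Step 3. Capping off

Define a smooth map $u_S:S^2\to\mathbb G$ as follows. On $K_S$ it equals $f_S$. On the half of each collar that lies in the cap, cut $f_S$ off to a constant in a chart. Extend by that constant over the rest of the cap.

Then (5.4) holds for $u_S$ as well, and $A_{u_S}$ is supported in the collars. Therefore
$$\sup_z\int\frac{|A_{u_S}(w)|}{|z-w|}\,d^2w\le\frac{Cn_0}\lambda\le C\tau .$$
By contraction in $L^\infty$, the equation
$$H_S(z)=I-\frac1\pi\int\frac{H_S(w)A_{u_S}(w)}{z-w}\,d^2w$$
has a solution with $\sup|H_S-I|\le C\tau$. This solution is smooth on $S^2$ and satisfies $\bar\partial H_S=-H_SA_{u_S}$. So
$$\omega_S=H_S\cdot u_S$$
is holomorphic, has degree $k_S:=\deg u_S\geq 0$, and satisfies $|\omega_S-u_S|\le C\tau$.

On the union of a cap and its collar, $\omega_S$ oscillates by at most $C\tau$. Apply Lemma 2.1(a), after an inversion in the case of the outer cap. We obtain
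$$\operatorname*{osc}_{\text{each cap}}\omega_S\le C\tau,\qquad\int_{S^2\setminus K_S}|\nabla\omega_S|^2\le Cn_0\tau^2,\tag{5.5}$$
and also $|\nabla\omega_S|\le C\lambda r_S|z-a_S|^{-2}$ on the outer cap.

By (5.1), (5.3) and (5.4), $|\nabla u_S|\le C/\rho_S$ on $\mathbb C$. So $\omega_S$ has small oscillation on all discs of radius $c\rho_S$, and Lemma 2.1(a) gives $|\nabla\omega_S|\le C/\rho_S$. The two gradient bounds together give
$$|\nabla\omega_S|^2dx\,dy\le e^p\,d\sigma_S.\tag{5.6}$$

### Step 4. The degrees add up to $k$

Let $4r_S\le r\le R_S/8$. By (4.1) and Lemma 4.1, $v$ has energy at most $C\varepsilon$ on $D(a_S,2r)\setminus D(a_S,r)$. Apply Lemma 3.2(b), using the gauge of Proposition 3.1 in the coordinate $(z-a_S)/r$ and its $L^4$ bound. It follows that $E(v;D(a_S,r))$ is within $C\varepsilon$ of $4\pi\mathbb Z$.

By continuity in $r$, there is a single integer $d_S$ with
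$$|E(v;D(a_S,r))-4\pi d_S|\le C\varepsilon\qquad\text{for }4r_S\le r\le R_S/8 .$$
Letting $r\to\infty$ gives $d_Z=k$.

Now let $\partial D(a_T,t)$ be a boundary circle of $K_S$, where $T=S$ for the outer circle and $T=S'$ for an inner one. Apply Lemma 3.2(b) to $G_S$ with $r=t$, which (5.2) permits. Together with (5.4), this gives
$$|E(f_S;D(a_T,t))-4\pi d_T|\le C\varepsilon .$$
By (5.4) and Lemma 3.2(a), the error is in fact at most $C\lambda^{-2}$. The map $u_S$ has energy at most $C\lambda^{-2}$ on each cap. Hence
$$4\pi k_S=\int u_S^*\kappa=4\pi\Big(d_S-\sum_{S'}d_{S'}\Big)+O(n_0\lambda^{-2}).$$
So $k_S=d_S-\sum_{S'}d_{S'}$. Summing over the tree gives $\sum_Sk_S=k$.

### Step 5. Conclusion

Let $S_1,\dots,S_n$ be the clusters with $k_S\ge1$, and put $\omega_i=\omega_{S_i}$ and $k_i=k_{S_i}$. Partition the tree into connected subtrees, each containing exactly one $S_i$. Let $\Omega_i$ be the union of the sets $\Omega_S$ over the $i$-th subtree.

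This set has the required shape and contains $W_{S_i}$. Each component of its complement lies in a cap of $K_{S_i}$. So (5.5) gives (1.2), with the extra factor $\frac12$.

On $K_{S_i}$ we have $|v-\omega_i|\le C(|G_{S_i}-I|+\tau)$, by (2.2). By (5.6), estimate (5.2) applies to $\mu=(8\pi k_i)^{-1}|\nabla\omega_i|^2dx\,dy$. Using (5.5) outside $K_{S_i}$, we get
$$\int_{S^2}|\nabla\omega_i|^2|v-\omega_i|_{\rm op}^2\le Ck_i(p\delta+\tau^2)+Cn_0\tau^2 .$$
Since $n\le k$, Lemma 2.2 bounds the left side of (1.1) by
$$C\big(\delta+kp\delta+kn_0\tau^2+k^{3/2}n_0^{1/2}\tau\big)\le Ckp\delta\le C\alpha k^2\ell(\delta).\qquad∎$$

## 6. Proof of Theorem 2

We need a piecewise Poincaré inequality for the energy measure of a holomorphic map.

**Lemma 6.1.** *Let $f:S^2\to\mathbb G$ be holomorphic of degree $d\ge1$. There is a partition of $S^2$ into at most $Cd$ Borel sets $U_j$ with the following property. For every Lipschitz map $h$ from $S^2$ to a Euclidean space, there are constants $h_j$ in the closed convex hull of $h(S^2)$ such that*
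$$\sum_j\int_{U_j}|h-h_j|^2|\nabla f|^2\le C\int_{S^2}|\nabla h|^2 .$$

*Proof.* Apply Lemma 4.1 to $f$ with a small absolute $\varepsilon$. Then $\#Z\le Cd$, and $|\nabla f|\le C\sqrt\varepsilon/s$ by Lemma 2.1(a).

*Necks.* For each $100$-cluster $S$, let $N_S=\{4r_S<|z-a_S|<R_S/4\}$. These annuli are pairwise disjoint. By (4.1) and Lemma 2.1(b),
$$|\nabla f|\le C\max\big(R_S^{-1},\,r_S|z-a_S|^{-2}\big)\qquad\text{on }N_S .$$
The Poincaré inequality holds on $\{r<|z|<R\}$ with constant $CR^2$, uniformly for $r\le R/2$. Applying it before and after an inversion, we find averages $h',h''$ of $h$ with
$$\int_{N_S}\Big(\frac{|h-h'|^2}{R_S^2}+\frac{r_S^2\,|h-h''|^2}{|z-a_S|^4}\Big)\le C\int_{N_S}|\nabla h|^2 .$$
The first term is absent if $R_S=\infty$. Split $N_S$ into two pieces according to which term attains the maximum above. These pieces satisfy the required bound.

*The remaining points.* Order $Z=\{x_1,x_2,\dots\}$ by the standard farthest-point rule: $x_l$ maximises the distance $e_l$ to its predecessors, with $e_1=\infty$. The numbers $e_l$ are nonincreasing. We claim that for every $z\in\mathbb C$ outside the necks there is $l\ge2$ with
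$$c\,e_l\le s(z)\le Ce_l,\qquad|z-x_l|\le Ce_l.\tag{6.1}$$

Let $s=s(z)$, and let $b$ be a point of $Z$ nearest to $z$. There is $y\in Z$ with $t:=|b-y|\in[s/200,200s]$. Otherwise $S=Z\cap D(b,s/200)$ would contain both nearest points and satisfy $r_S\le s/100$ and $R_S\ge199s$. It would then be a $100$-cluster with $z\in N_S$.

Every point of $Z$ is at distance less than $t/4$ from $\{x_l:e_l\ge t/4\}$. Applying this to $b$ and $y$ gives two distinct points of that set, at distance at most $3t/2$ from each other. The later one in the ordering has $t/4\le e_l\le3t/2$, and it satisfies (6.1).

Take a maximal disjoint family of discs $D(z_j,s(z_j)/20)$ with centres outside the necks. By (6.1) and comparison of areas, at most $C$ of them correspond to each $l$. So there are at most $Cd$ in total.

Since $s$ is $1$-Lipschitz, the discs $B_j=D(z_j,s(z_j)/5)$ cover the complement of the necks in $\mathbb C$ and have bounded overlap. Moreover $|\nabla f|\le C/s(z_j)$ on $B_j$. Apply the Poincaré inequality on each $B_j$ and sum. Finally, remove overlaps and add the point $\infty$ to any piece. ∎

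**Proof of Theorem 2.** For small $c$, the hypothesis implies $\alpha k\ell(\delta)<c_2$. As before we may assume that $v$ is smooth, and we use the objects constructed in Section 5. The hypothesis also gives $kp^2\delta\le C$.

All the functions $X_S$ solve $\bar\partial X=-A_v$ on $S^2$, so they differ by constants. Their common gradient satisfies
$$\int|\nabla X|^2=4\int|\bar\partial X|^2=\delta .$$

Fix $i$ and write $S=S_i$. On the half of each collar that lies in the cap, cut $X_S$ off to its mean over that half-collar. Extend by this constant over the rest of the cap. Then compose with the nearest-point projection onto the ball $\{|M|\le\frac14\}$.

This produces a Lipschitz function $h_i$ with $|h_i|\le\frac14$. It equals $X_S$ on $K_S\cap\{|X_S|\le\frac14\}$, and its gradient vanishes outside $W_S\subset\Omega_i$. The Poincaré inequality on the half-collars gives
$$\sum_i\int|\nabla h_i|^2\le C\sum_i\int_{\Omega_i}|\nabla X|^2=C\delta.\tag{6.2}$$

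Put $w_i=(I-h_i)\cdot\omega_i$. This map has degree $k_i$. By (2.3) and (2.4),
$$|A_{w_i}|\le C|\nabla h_i|,\qquad|\nabla w_i|\le C(|\nabla\omega_i|+|\nabla h_i|).$$

On $K_S$ we have $w_i=((I-h_i)H_SG_S)\cdot v$. The first-order term cancels:
$$(I-X_S)H_SG_S-I=(I-X_S)(H_S-I)G_S-X_S^2+(I-X_S)Y_S .$$
By (2.2), it follows that
$$|v-w_i|_{\rm op}\le C\big(|X_S|^2+|Y_S|+\tau\big)$$
at the points of $K_S$ where $|X_S|\le\frac14$ and $|Y_S|\le1$. At the other points of $K_S$ this bound is trivial.

Using (5.2), (5.5) and (5.6) as in Step 5, we get
$$\int|\nabla w_i|^2|v-w_i|_{\rm op}^2\le C\int|\nabla h_i|^2+Ck_i\big((p\delta)^2+\tau^2\big)+Cn_0\tau^2 .$$
Lemma 2.2, together with (5.5) and (6.2), now gives
$$\sum_i\int_{\Omega_i}|\nabla(v-w_i)|^2\le C(\delta+kp^2\delta^2)\le C\delta .$$

Finally, apply Lemma 6.1 to $\omega_i$ and $h_i$. This gives sets $U_{ij}$ and constants $h_{ij}$ with $|h_{ij}|\le\frac14$. Put $\Omega_{ij}=\Omega_i\cap U_{ij}$ and $M_{ij}=I-h_{ij}$. By (2.4), Lemma 6.1 and (6.2),
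$$\sum_{i,j}\int_{\Omega_{ij}}|\nabla(w_i-M_{ij}\cdot\omega_i)|^2\le C\sum_{i,j}\int_{U_{ij}}\big(|\nabla h_i|^2+|h_i-h_{ij}|^2|\nabla\omega_i|^2\big)\le C\delta .$$
The triangle inequality finishes the proof. ∎

## 7. Proof of Theorem 4

We join two bubbles of degree about $k/3$ by a neck of length about $\alpha k|\log\delta|$. Along the neck we place about $k/3$ bubbles of degree one, which prevent it from being cut.

In formulas defining maps, the target is $\hat{\mathbb C}$. The symbol $\nabla$ applied to such maps refers to the corresponding $\mathbb R^3$-valued maps.

### The maps

Let $m=\max(1,\lfloor k/3\rfloor)$ and $J=k-2m$. Then $m\ge k/5$ and $2J+1\ge k/3$. Put $m_0=m_{J+1}=m$, and $m_j=1$ for $1\le j\le J$. Let
$$B_j(\zeta)=\frac{\zeta}{1-\zeta^{m_j}}\qquad(0\le j\le J+1).$$
This map has degree $m_j$, its poles are simple and lie on $|\zeta|=1$, and $B_j(0)=0$, $B_j'(0)=1$.

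Let $\theta\to0^+$ along a sequence, with $k$ and $\alpha$ fixed, and put $a=\theta^{1/\alpha}\ge\theta$. Define Möbius coordinates
$$\zeta_0=z,\qquad\zeta_j=\frac{\theta^{2j+1}}{z-\theta^{2j}}\quad(1\le j\le J),\qquad\zeta_{J+1}=\frac{\theta^{2J+2}}z .$$
For fixed $\rho>0$ and $l\ne j$, we have $\zeta_l\to0$ uniformly on $\{|\zeta_j|\ge\rho\}$.

Let $\chi=0$ for $|z|\ge\theta^{1/2}$, let $\chi=1$ for $|z|\le\theta^{2J+3/2}$, and let $\chi$ be affine in $\log|z|$ in between. Set
$$v=\sum_{j=0}^{J+1}B_j(\zeta_j)+a\chi .$$
This is a Lipschitz map of degree $k$, since it is homotopic to the rational map obtained by dropping $a\chi$. In the coordinate $\zeta_j$, it converges to $B_j$ in $H^1_{\rm loc}(\hat{\mathbb C}\setminus\{0\})$. Its defect satisfies
$$0<\delta=8\int\frac{a^2|\bar\partial\chi|^2}{(1+|v|^2)^2}\le\frac{4\pi a^2}{(2J+1)|\log\theta|}.$$
Since $\ell$ is increasing on $(0,1)$, for small $\theta$ we obtain
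$$\delta^{2\alpha}=o(\theta^4),\qquad\ell(\delta)\le\frac{Ca^2}{\alpha k}.\tag{7.1}$$

Let $(\omega_i,\Omega_i)_{i\le n}$ be as in the theorem, and put $\mathcal D=\max_i\int_{\Omega_i}|\nabla(v-\omega_i)|^2$. By (7.1), it suffices to show that $\liminf\mathcal D/a^2\ge ck$. We may pass to subsequences, and we may assume that $\mathcal D\to0$ and that $n$ is constant.

### The form of the comparison maps

The hypotheses give
$$\Big\|\nabla v-\sum_i\nabla\omega_i\Big\|_{L^2}\to0,\qquad\int|\nabla\omega_i||\nabla\omega_{i'}|\to0\quad(i\ne i').$$
They also give $E(\omega_i;U)\le2E(v;U)+o(1)$, uniformly in $U$.

Fix $j$ and work in the coordinate $\zeta_j$. By Lemma 2.1(a), each $\omega_i$ subconverges in $C^1_{\rm loc}(\hat{\mathbb C}\setminus\{0\})$ to a holomorphic map. By the two limits above, exactly one of these maps is nonconstant; call its index $i(j)$. Its gradient equals $\nabla B_j$, so it differs from $B_j$ by a constant vector in $\mathbb R^3$. Both maps take values in $S^2$ and $B_j$ is onto, so this vector is zero.

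By Hurwitz's theorem, $\omega_{i(j)}$ has $m_j$ simple poles that converge, together with their residues, to those of $B_j$ in the coordinate $\zeta_j$. These account for all $k$ poles of the collection. Hence every index $i$ is of the form $i(j)$, and
$$\omega_i=b_i+\sum_{j:\,i(j)=i}\tilde B_j(\zeta_j).\tag{7.2}$$
Here $b_i\in\mathbb C$, and $\tilde B_j$ is the sum of the principal parts in $\zeta_j$, normalised by $\tilde B_j(0)=0$. We have $\tilde B_j\to B_j$ locally uniformly away from the poles. Reading (7.2) in a coordinate $\zeta_j$ with $i(j)=i$ shows that $b_i\to0$.

### There is only one comparison map

Suppose $n\ge2$. Then $i(j)\ne i(j+1)$ for some $j$. Consider the annulus $\theta^{2j+1}<|z|<2\theta^{2j+1}$. On it, all $\zeta_l$ tend to zero, and
$$|z\,\zeta_l'(z)|\ge c\theta^2\quad\text{for }l\in\{j,j+1\},\qquad|z\,\zeta_l'(z)|\le C\theta^3\quad\text{otherwise}.$$
By (7.2), both $|z||\nabla\omega_{i(j)}|$ and $|z||\nabla\omega_{i(j+1)}|$ are at least $c\theta^2$ there.

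Every point of the annulus lies outside $\Omega_{i(j)}$ or outside $\Omega_{i(j+1)}$. So $\max_i\int_{S^2\setminus\Omega_i}|\nabla\omega_i|^2\ge c\theta^4$. By (7.1), this contradicts the hypothesis. Thus $n=1$ and $\Omega_1=S^2$. Write $\omega=\omega_1$.

### The mismatch

The difference of $v$ and $\omega$, computed in $\mathbb C$, is
$$F=a\chi-b_1+\sum_j(B_j-\tilde B_j)(\zeta_j).$$
For $j\in\{0,J+1\}$, consider the ring $\mathcal R_j=\{0.6\le|\zeta_j|^m\le0.7\}$. We compute the mean of $F$ over circles $|z|=\text{const}$ in these rings, applying the mean value property to each summand.

On $\mathcal R_0$ the mean is $-b_1$. On $\mathcal R_{J+1}$ it is
$$a-b_1+\sum_{j=1}^J(B_j-\tilde B_j)(-\theta)=a-b_1+o(\theta).$$
Since $\theta\le a$, on one of the two rings all these means have modulus at least $a/3$.

Work on that ring $\mathcal R_j$, in its coordinate $\zeta=\zeta_j$. Its area is at least $c/m$, so $\int_{\mathcal R_j}|F|^2\ge ca^2/m$. On the ring, $v\to B_j$ uniformly, $\omega\to B_j$ in $C^1$, and
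$$|B_j|\le4,\qquad|B_j'|=\frac{|1+(m-1)\zeta^m|}{|1-\zeta^m|^2}\ge cm .$$

Now regard $v$ and $\omega$ as unit vectors. Since $\langle v,\nabla v\rangle=0$ and $\omega$ is conformal,
$$|\nabla(v-\omega)|\ge|\langle v,\nabla\omega\rangle|=\tfrac1{\sqrt2}|\nabla\omega|\,\sin\operatorname{dist}_{S^2}(v,\omega)\ge cm|F|\qquad\text{on }\mathcal R_j .$$
Integrating gives $\mathcal D\ge cma^2\ge cka^2$, as required. ∎
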